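\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\Lc{\boldsymbol{\mathcal{L}}}
\def\LL{\mathcal{L}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\KK{\mathbb{K}}
\def\Zi{\mathbb{Z}[\mathrm{i}]}
\def\hv{\mathbf{h}}
\def\xv{\mathbf{x}}
\def\yv{\mathbf{y}}
\def\sv{\mathbf{s}}
\def\uv{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\cv{\mathbf{c}}
\def\Hm{\mathbf{H}}
\def\Gm{\mathbf{G}}
\def\Am{\mathbf{A}}
\def\Bm{\mathbf{B}}
\def\Mm{\mathbf{M}}
\def\Xim{\boldsymbol{\Xi}}
\def\psim{\boldsymbol{\psi}}

\title{One Crowded Cache Suffices: The Exact Range of the Multiplicative Antenna Gain in Coded Caching with Shared Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
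We study coded caching when a transmitter with $N_0$ antennas serves users that share caches with uncoded content. Parrinello, \"Unsal and Elia proved that the optimal worst-case delay equals the single-antenna delay divided by $N_0$, provided that \emph{every} occupied cache serves at least $N_0$ users. We prove that, for almost every channel matrix, this formula holds if and only if \emph{some} cache serves at least $N_0$ users. The number of antennas, the normalized cache size $\gamma\in(0,1)$ and the populations of the other caches are arbitrary. Sufficiency comes from a new interference alignment scheme that works on a constant channel, and necessity from a strengthened converse. When no cache serves $N_0$ users, we determine the optimal delay within an additive gap of $(1-\gamma)^2$ and within a factor of $2$, but not exactly.
\end{abstract}

\section{Introduction}
Caches and antennas both allow a transmitter to serve several users at a time. This paper determines when the two gains multiply exactly in a network whose users share caches.

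\subsection{Coded Caching with Multiple Antennas}
Suppose that each of $K$ users stores a fraction $\gamma$ of a library. Maddah-Ali and Niesen~\cite{MN} showed that one antenna can satisfy any demands with delay $K(1-\gamma)/(K\gamma+1)$, and this is optimal under uncoded placement~\cite{WTP,YMA}. With $N_0$ antennas, zero-forcing raises the denominator to $\min\{K,K\gamma+N_0\}$~\cite{SMK}, which is the best possible for uncoded placement and one-shot linear delivery~\cite{LBE}. Interference alignment can do better. The scheme of Hachem, Niesen and Diggavi~\cite{HND} gives, on a time-varying channel, the delay
\begin{equation}\label{eq:HND}
\frac{1-\gamma}{N_0}\Big(N_0-1+\frac{K}{K\gamma+1}\Big),
\end{equation}
and Xu, Tao and Liu~\cite{XTL} combine alignment with zero-forcing. For general parameters, these two works prove optimality up to a constant factor.

\subsection{Coded Caching with Shared Caches}
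In the setting of Parrinello, \"Unsal and Elia~\cite{PUE} there are $\Lambda$ caches, and the $r$-th most populated one serves $\LL_r$ users. They found the optimal single-antenna delay under uncoded placement for every such profile. Their main theorem, whose scheme builds on~\cite{LE}, states that $N_0$ antennas divide this delay by exactly $N_0$ if every nonzero $\LL_r$ is at least $N_0$. One lightly populated cache is enough to violate this hypothesis.

Later work treats lightly populated caches by zero-forcing. The scheme of~\cite{PEL} serves $K\gamma+N_0$ users at a time for uniform profiles with $N_0\ge K/\Lambda$, and the schemes of~\cite{AST} accept arbitrary profiles. These schemes do not come with a matching information-theoretic converse. To our knowledge, it has remained unknown for which profiles the formula of~\cite{PUE} is valid.

\paragraph*{Current work}
We show that the formula is valid exactly when $\LL_1\ge N_0$. The difficulty is that a coded multicast to lightly populated caches occupies fewer than $N_0$ spatial dimensions, and different caches observe different dimensions. Our scheme borrows the missing dimensions from messages for the most populated cache, and reuses each borrowed message in many multicasts. It then superposes all multicasts without loss.

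Several tools come from earlier work. The placement is that of~\cite{MN}, and the division into rounds extends that of~\cite{PUE}. Nearly invariant spaces of monomials are due to Cadambe and Jafar~\cite{CJ}; they were used on constant channels in~\cite{MGMK}, and after a zero-forcing change of basis in~\cite{AEV}. Aligning with receive filters and inverting at the transmitter is the viewpoint of~\cite{SHT}. Our modulo precoder is in the spirit of~\cite{HPS,HC}. The subspace condition under which it works parallels the pencil condition of~\cite{ABRS} in Diophantine approximation, although we prove what we need directly. The converse refines the acyclic-set argument of~\cite{WTP,YMA,PUE}.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$, and we set $\binom nj=0$ unless $0\le j\le n$. Logarithms are to base $2$. The Gaussian integers are $\Zi$, and $\GG=\mathbb{Q}(\mathrm{i})$ is their field of fractions. ``Almost every'' refers to Lebesgue measure. Matrices may have no rows or no columns.

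\subsection{Paper Outline}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. The scheme is in Section~\ref{sec:scheme} and the converse in Section~\ref{sec:converse}, each with an example. Section~\ref{sec:concl} describes what remains open, and the Appendix contains the deferred proofs.

\section{System Model}\label{sec:model}
We use the setting of~\cite{PUE}. A transmitter with $N_0$ antennas holds $N$ independent uniform files $W^1,\dots,W^N$ of $F$ bits each. It serves $K\le N$ single-antenna users with the help of $\Lambda$ caches.

\paragraph{Cache placement phase}
Each cache stores at most $\gamma NF$ library bits, without coding. They are chosen before the association and the demands are known.

\paragraph{User-to-cache association}
Each user is then attached to one cache, which it reads for free. The \emph{profile} $\Lc=(\LL_1,\dots,\LL_\Lambda)$ lists the cache populations in non-increasing order. Zeros are allowed.

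\paragraph{Content delivery}
User $k$ requests $W^{d_k}$. Knowing the association and the demands, the transmitter uses the channel $n$ times with average power at most $P$. In each slot user $k$ receives
\[
y_k=\hv_k\xv+\eta_k ,
\]
where $\xv\in\mathbb{C}^{N_0}$ is the input, $\hv_k$ is row $k$ of the channel matrix $\Hm\in\mathbb{C}^{K\times N_0}$, and the noises $\eta_k$ are independent $\mathcal{CN}(0,1)$. Users do not cooperate. The matrix $\Hm$ is constant and known to all nodes, and \emph{all results are asserted for almost every $\Hm$}. Section~\ref{app:fading} extends them to fading channels.

\paragraph{Performance measure}
Consider schemes whose error probability vanishes as $F\to\infty$, for each large $P$, for all associations with profile $\Lc$ and all demands. The optimal delay $T^*(\Lc,N_0)$ is the infimum of $\limsup_{P\to\infty}\limsup_{F\to\infty}(n\log P)/F$ over such schemes. Delivery may be nonlinear.

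\section{Main Results}\label{sec:results}
For $r\in[\Lambda]$, let $f_r$ be the piecewise linear function on $[0,1]$ that interpolates the values
\begin{equation}\label{eq:f}
f_r(t/\Lambda)=\frac{\binom{\Lambda-r}{t}}{\binom{\Lambda}{t}}=\frac{\binom{\Lambda-t}{r}}{\binom{\Lambda}{r}},\qquad t=0,1,\dots,\Lambda .
\end{equation}
This is the probability that a uniformly random set of $t$ caches avoids $r$ given caches. The second expression shows that $f_r$ is convex and non-increasing, and that $f_1(\gamma)=1-\gamma$. Jensen's inequality, with $t$ binomial with parameters $\Lambda$ and $\gamma$, gives
\begin{equation}\label{eq:fbound}
f_r(\gamma)\le(1-\gamma)^r .
\end{equation}
The optimal single-antenna delay found in~\cite{PUE} is
\[
T_1(\Lc)=\sum_{r=1}^{\Lambda}\LL_rf_r(\gamma).
\]

\subsection{The Exact Range of the Multiplicative Gain}
\begin{theorem}\label{thm:main}
For every $N_0$, every profile $\Lc$ and every $\gamma\in(0,1)$, the equality
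\begin{equation}\label{eq:main}
T^*(\Lc,N_0)=\frac{1}{N_0}\sum_{r=1}^{\Lambda}\LL_rf_r(\gamma)
\end{equation}
holds if and only if $\LL_1\ge N_0$.
\end{theorem}
\emph{Proof.} This follows from the two-sided bound~\eqref{eq:penalty} below, which rests on the scheme of Section~\ref{sec:scheme} and the converse of Section~\ref{sec:converse}.

\begin{corollary}
Let $\gamma\in(0,1)$. Formula~\eqref{eq:main} holds for all profiles of $K$ users on $\Lambda$ caches if and only if $K>\Lambda(N_0-1)$.
\end{corollary}
\begin{proof}
A profile with $\LL_1<N_0$ exists exactly when $K\le\Lambda(N_0-1)$.
\end{proof}

\subsection{Bounds for Every Profile}
For $k\in[K]$, let $r(k)$ be the smallest $r$ with $\LL_1+\dots+\LL_r\ge k$. Then $T_1(\Lc)=\sum_{k=1}^Kf_{r(k)}(\gamma)$.

\begin{theorem}\label{thm:bounds}
Let $\Delta=(1-\LL_1/N_0)^+$. For every profile and every $\gamma\in[0,1]$,
\begin{equation}\label{eq:bounds}
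1-\gamma+\frac1{N_0}\sum_{k=N_0+1}^{K}f_{r(k)}(\gamma)\ \le\ T^*(\Lc,N_0)\ \le\ \frac{T_1(\Lc)}{N_0}+\Delta(1-\gamma).
\end{equation}
\end{theorem}
\emph{Proof.} Section~\ref{sec:scheme} proves the upper bound and Section~\ref{sec:converse} proves the lower bound.

\begin{corollary}
For every profile,
\begin{equation}\label{eq:penalty}
\Delta\,\gamma(1-\gamma)\ \le\ T^*(\Lc,N_0)-\frac{T_1(\Lc)}{N_0}\ \le\ \Delta\,(1-\gamma).
\end{equation}
The bounds in~\eqref{eq:bounds} differ by at most $\Delta(1-\gamma)^2$, and by a factor of at most $2$.
\end{corollary}
\begin{proof}
The lower bound in~\eqref{eq:bounds} exceeds $T_1/N_0$ by $1-\gamma-\frac1{N_0}\sum_{k\le\min\{N_0,K\}}f_{r(k)}(\gamma)$. In this sum, $(1-\Delta)N_0$ terms have $r(k)=1$. There are at most $\Delta N_0$ other terms, and by~\eqref{eq:fbound} each is at most $(1-\gamma)^2$. This proves~\eqref{eq:penalty} and the additive gap. The factor follows because the lower bound is at least $1-\gamma$.
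\end{proof}

\subsection{Interpretation of Results}
\subsubsection{Lightly populated caches cause no loss}
For $\Lc=(N_0,1,\dots,1)$ and integer $t=\Lambda\gamma$, Theorem~\ref{thm:main} gives
\[
T^*(\Lc,N_0)=\frac{1-\gamma}{N_0}\Big(N_0-1+\frac{\Lambda}{t+1}\Big).
\]
Filling every cache with fictitious users and applying~\cite{PUE} gives $\Lambda(1-\gamma)/(t+1)$. For fixed $t$ and growing $\Lambda$, this is larger by a factor tending to $N_0$. The optimum also equals~\eqref{eq:HND} evaluated for $\Lambda$ users, although $N_0-1$ more users are served.

\subsubsection{Below the threshold}
If $\LL_1<N_0$, then by~\eqref{eq:penalty} the full gain is lost, but the loss is less than the time needed to send one file, however large the network. For $\Lc=(1,\dots,1)$ the upper bound in~\eqref{eq:bounds} reduces to the known value~\eqref{eq:HND}.

\begin{remark}
The scheme of~\cite{PUE} is one-shot linear and needs only invertible channel submatrices. Ours is asymptotic and nonlinear, and it excludes a null set of channels. It identifies a high-SNR limit and is not meant as a practical design.
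\end{remark}

\section{Coded Caching Scheme}\label{sec:scheme}
It suffices to achieve $T_1(\Lc)/N_0$ when $\LL_1\ge N_0$. Indeed, if $\LL_1<N_0$, we add $N_0-\LL_1$ fictitious users with arbitrary demands to the most populated cache. This raises $T_1/N_0$ by $\Delta(1-\gamma)$. By Fubini's theorem, for almost every $\Hm$ their channels can be chosen so that the enlarged matrix avoids the exceptional null set. The scheme never uses $N\ge K$.

By memory sharing we may assume that $t=\Lambda\gamma$ is an integer. For $t=0$, zero-forcing achieves $K/N_0$, and for $t=\Lambda$ nothing is sent. So let $1\le t\le\Lambda-1$, and put
\[
w_a=\binom{\Lambda-a}{t},\qquad\text{so that}\qquad w_{a-1}-w_a=\binom{\Lambda-a}{t-1}.
\]

\subsection{Description of the General Scheme}
\subsubsection{Cache Placement Phase}
As in~\cite{MN}, each file is cut into $\binom\Lambda t$ equal subfiles indexed by the $t$-subsets of $[\Lambda]$. A cache stores the subfiles whose index contains it.

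\subsubsection{Delivery Phase}
Relabel the caches so that cache $\lambda$ has $\LL_\lambda$ users, and cut every subfile into $N_0$ equal parts. There are $\LL_1$ rounds. If $\LL_\lambda\ge N_0$, then in round $j\le\LL_\lambda$ cache $\lambda$ activates $N_0$ cyclically consecutive users, starting from its $j$-th. If $\LL_\lambda<N_0$, it activates all its users in each of the first $N_0$ rounds. Thus every user is active in exactly $N_0$ rounds. In each of them it receives a new part of every requested subfile that it lacks.

Fix a round, and let $\ell_\lambda$ be the number of active users of cache $\lambda$. Then
\[
N_0=\ell_1\ge\ell_2\ge\dots\ge\ell_\Lambda\ge0 .
\]
Call a set $Q$ of $t+1$ caches a \emph{group}. For each $\lambda\in Q$, every active user of cache $\lambda$ wants one \emph{message} of this group, namely a part of its subfile with index $Q\setminus\{\lambda\}$. The other caches of $Q$ store this message. We will show that, for every $\nu$ larger than
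\begin{equation}\label{eq:nu}
\nu_0=\frac1{N_0}\sum_{\lambda=1}^\Lambda\ell_\lambda w_\lambda ,
\end{equation}
all messages of the round can be sent simultaneously at rate $(\log P)/\nu$ when $P$ is large.

Let $\Hm_\lambda$ be the $\ell_\lambda\times N_0$ channel matrix of the active users of cache $\lambda$. We precode by $\Hm_1^{-1}$, which changes the power by a constant factor, and assume from now on that $\Hm_1=\mathbf{I}$. A null set of normalized channels corresponds to a null set of original channels.

During the design, the entries of $\Hm_2,\dots,\Hm_\Lambda$ are treated as indeterminates. We introduce further indeterminates $\beta_2,\dots,\beta_\Lambda$, whose values will be parameters of the code. Let $\FF_a$ be the field of rational functions over $\GG$ in the $\beta_b$ and the entries of the $\Hm_b$ with $b\ge a$. Thus
\[
\FF:=\FF_2\supset\FF_3\supset\dots\supset\FF_{\Lambda+1}=\GG .
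\]
Elements of $\FF^{N_0}$ are row vectors.

\paragraph*{Transmission scheme}
User $k$ can multiply its observation by a scalar $\phi$ and reduce it modulo $\Zi$. Up to noise, it then learns the residue of $\phi\hv_k\xv$. The transmitter can prescribe many such residues at once, as long as they respect the $\GG$-linear relations among the vectors $\phi\hv_k$. This motivates the next definition. We call a quantity \emph{known} to a user if it is a $\GG$-linear function of messages stored in its cache.

\begin{definition}\label{def:block}
Regard each message in some collection as a vector of $D$ symbols from $\GG$. A \emph{block of length $D$} for this collection consists of a finite-dimensional $\GG$-subspace $\Psi\subset\FF^{N_0}$ and a $\GG$-linear map $\omega:\Psi\to\GG$ that depends linearly on the messages. We require that for each symbol $s$ wanted by a user $k$ there is $\phi\in\FF$, not depending on the messages, such that $\phi\hv_k\in\Psi$ and $\omega(\phi\hv_k)-s$ is known to user $k$.
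\end{definition}

Blocks can be superposed, provided that together they are not concentrated in a subspace.

\begin{lemma}\label{lem:real}
Suppose that the messages are partitioned among blocks $(\Psi_a,\omega_a)$ of lengths $D_a$, and that
\begin{equation}\label{eq:balance}
\sum_a\frac{\dim_\GG(\Psi_a\cap E)}{D_a}\le\nu\dim_\FF E\qquad\text{for every $\FF$-subspace $E\subseteq\FF^{N_0}$.}
\end{equation}
Then for almost every channel, every $\nu'>\nu$ and all large $P$, all messages can be sent reliably at rate $(\log P)/\nu'$.
\end{lemma}
\emph{Proof.} See Section~\ref{app:real}.

\smallskip
Say that a group $Q$ has \emph{type} $a$ if $a=\min(Q\setminus\{1\})$. We use one block for each type. Let $\mathcal{H}_a\subseteq\FF_a^{N_0}$ be the row space of $\Hm_a$.

\begin{lemma}\label{lem:block}
For every $a\in\{2,\dots,\Lambda\}$ and $\epsilon>0$, the messages of the groups of type $a$ admit a block $(\Psi_a,\omega_a)$, of some length $D_a$, such that $\Psi_a\subset\FF_a^{N_0}$ and
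\begin{equation}\label{eq:block}
\frac{\dim_\GG(\Psi_a\cap E)}{D_a}\le w_a\dim_{\FF_a}(E\cap\mathcal{H}_a)+(w_{a-1}-w_a+\epsilon)\dim_{\FF_a}E
\end{equation}
for every $\FF_a$-subspace $E\subseteq\FF_a^{N_0}$.
\end{lemma}

\subsection{Construction of the Blocks}
We prove Lemma~\ref{lem:block}. Throughout, $b$ and $c$ denote caches in $\{a+1,\dots,\Lambda\}$, and $X$ denotes a set of such caches. A group of type $a$ is either $\{a\}\cup X$ with $|X|=t$, or $\{1,a\}\cup X$ with $|X|=t-1$. In both cases, $\sv_{\lambda,X}$ denotes the column of the $\ell_\lambda$ messages of this group that are wanted at cache $\lambda$.

\paragraph*{Change of basis}
Complete the rows of $\Hm_a$ to a basis with the channels $\Xim=[\mathbf{0}\ \ \mathbf{I}_{N_0-\ell_a}]$ of the last $N_0-\ell_a$ users of cache~$1$. Define $\Gm$, $\mathbf{C}$, $\Am_b$ and $\Bm_b$ by
\begin{equation}\label{eq:basis}
\Gm=\begin{bmatrix}\Hm_a\\ \Xim\end{bmatrix},\qquad
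\Gm^{-1}=\begin{bmatrix}\mathbf{C}\\ \Xim\end{bmatrix},\qquad
\Hm_b=\begin{bmatrix}\beta_b\Am_b&\Bm_b\end{bmatrix}\Gm ,
\end{equation}
where $\Am_b$ has size $\ell_b\times\ell_a$. The entries of the two lists
\[
\big(\Hm_a,(\Hm_b,\beta_b)_b\big)\qquad\text{and}\qquad\zeta=\big(\mathbf{C},(\Am_b,\Bm_b,\beta_b)_b\big)
\]
are equal in number and generate the same field. Hence the entries of $\zeta$ are algebraically independent over $\GG$.

Let $\KK$ be the field generated over $\GG$ by the entries of $\mathbf{C}$, $\Am_b$, $\Bm_b$ and by the \emph{squares} $\beta_b^2$. The products $\beta_X=\prod_{b\in X}\beta_b$ are linearly independent over $\KK$, and $\Gm$ has entries in $\KK$. Since $\ell_b\le\ell_a$, the matrix $\Am_b$ has a right inverse $\Am_b^+$ over $\KK$.

Let $\mathcal{R}_m$ be the $\GG$-space of polynomials of degree at most $m$ in the listed generators of $\KK$. Put $D=\dim\mathcal{R}_m$ and $D'=\dim\mathcal{R}_{m+2}$. Then $D'/D\to1$ as $m\to\infty$. The block will have length $D_a=D$.

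\paragraph*{Encoding}
Let $\mathcal{S}$ be the set of $\GG$-linear maps $\KK\to\GG$. It is a vector space over $\KK$ under $(\theta s)(\theta')=s(\theta\theta')$. We view a message as an element of $\mathcal{S}$: its $D$ symbols are its values on the monomials of $\mathcal{R}_m$, and it vanishes on a fixed complement of $\mathcal{R}_m$ in $\KK$. Define columns $\uv_X\in\mathcal{S}^{\ell_a}$ and $\vv_X\in\mathcal{S}^{N_0-\ell_a}$ by
\begin{align}
\begin{bmatrix}\uv_X\\ \vv_X\end{bmatrix}&=\Gm\sv_{1,X}+\begin{bmatrix}\sv_{a,X}+\sum_{c\in X}\Am_c^+\sv_{c,X}\\ \mathbf{0}\end{bmatrix}&&\text{if }|X|=t-1,\label{eq:enc1}\\
\uv_X&=\sv_{a,X}+\sum_{c\in X}\Am_c^+\big(\sv_{c,X}-\Bm_c\vv_{X\setminus\{c\}}\big)&&\text{if }|X|=t.\label{eq:enc2}
\end{align}
All other $\uv_X$ and $\vv_X$ are zero. For row vectors $\cv_X\in\KK^{N_0}$, set
\[
\omega\Big(\sum_X\beta_X\cv_X\Gm\Big)=\sum_X\Big(\cv_X\begin{bmatrix}\uv_X\\ \vv_X\end{bmatrix}\Big)(1).
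\]
This is well defined because the $\beta_X$ are independent over $\KK$. It is $\GG$-linear both in its argument and in the messages.

\paragraph*{Decoding}
Let $k$ be a user of a cache $\lambda\in\{1,a,a+1,\dots,\Lambda\}$, and let $\theta\in\KK$. By~\eqref{eq:basis}, $\omega(\theta\beta_X\hv_k)$ is the value at $\theta$ of user $k$'s entry in the column $\yv_{\lambda,X}\in\mathcal{S}^{\ell_\lambda}$, where
\[
\yv_{1,X}=\Gm^{-1}\begin{bmatrix}\uv_X\\ \vv_X\end{bmatrix},\qquad
\yv_{a,X}=\uv_X,\qquad
\yv_{b,X}=\begin{cases}\Am_b\uv_{X\cup\{b\}}+\Bm_b\vv_X,&b\notin X,\\ \beta_b^2\Am_b\uv_{X\setminus\{b\}}+\Bm_b\vv_X,&b\in X.\end{cases}
\]
For each of these caches we now list \emph{useful} sets, for which $\yv_{\lambda,X}$ is a wanted column of messages plus known terms, and \emph{idle} sets, for which it is known. Note that for $|X|=t-1$, the column $\vv_X=\Xim\sv_{1,X}$ is known at all caches of $\{a\}\cup X$.
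\begin{itemize}
\item \emph{Cache $1$.} If $|X|=t-1$, then by~\eqref{eq:enc1} $\yv_{1,X}$ equals $\sv_{1,X}$ plus known terms. The sets with $|X|\le t-2$ give zero and are idle.
\item \emph{Cache $a$.} If $|X|\in\{t-1,t\}$, then by~\eqref{eq:enc1} and~\eqref{eq:enc2} $\yv_{a,X}$ equals $\sv_{a,X}$ plus known terms. The sets with $|X|\le t-2$ give zero and are idle.
\item \emph{Cache $b$.} Let $b\notin X$ and $Y=X\cup\{b\}$. If $|X|=t-1$, the term $\Bm_b\vv_X$ cancels and
\[
\yv_{b,X}=\sv_{b,Y}+\Am_b\Big(\sv_{a,Y}+\sum_{c\in X}\Am_c^+\big(\sv_{c,Y}-\Bm_c\vv_{Y\setminus\{c\}}\big)\Big).
\]
The second term is known because $b\in Y\setminus\{c\}$. If $|X|=t-2$, then $\yv_{b,X}=\Am_b\uv_Y$, which by~\eqref{eq:enc1} equals $\sv_{b,Y}$ plus known terms. All remaining sets with $|X|\le t-1$ are idle: those with $b\in X$ and $|X|=t-1$ give the known column $\Bm_b\vv_X$, and the others give zero.
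\end{itemize}
Every wanted message occurs in this list. Moreover, each of these caches has the same number
\[
z=\sum_{j\le t-2}\binom{\Lambda-a}{j}
\]
of idle sets. For cache $b$, this is because it has $\binom{\Lambda-a-1}{t-1}+\binom{\Lambda-a-1}{t-2}=\binom{\Lambda-a}{t-1}$ useful sets.

\paragraph*{Removing the idle dimensions}
Let $\mathcal{I}_\lambda$ be the sum of the spaces $\beta_X\mathcal{R}_m$ over the idle sets of cache $\lambda$. It is a $zD$-dimensional space of polynomials in $\zeta$. Choose a set $Z$ of $zD$ values of $\zeta$, with coordinates in $\GG$, such that evaluation $\mathcal{I}_\lambda\to\GG^Z$ is bijective for each of the above caches. This is possible because each evaluation determinant is a nonzero polynomial in the points and $\GG$ is infinite.

For $j\in\{t-1,t\}$, let $\Phi_j$ consist of the polynomials in $\bigoplus_{|X|\le j}\beta_X\mathcal{R}_{m+2}$ that vanish on $Z$. This direct sum contains $\mathcal{I}_1$, so vanishing on $Z$ imposes exactly $zD$ conditions. Hence
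\begin{equation}\label{eq:dims}
\dim\Phi_{t-1}=(w_{a-1}-w_a)D'+z(D'-D),\qquad \dim\Phi_t=\dim\Phi_{t-1}+w_aD' .
\end{equation}
We define
\[
\Psi_a=\big\{\cv\Gm:\ \cv\in\Phi_t^{\ell_a}\times\Phi_{t-1}^{N_0-\ell_a}\big\},\qquad\omega_a=\omega|_{\Psi_a}.
\]

To verify Definition~\ref{def:block}, consider a symbol wanted by user $k$ of cache $\lambda$. It corresponds to a useful set $X$ and a monomial $\theta\in\mathcal{R}_m$. Let $\phi_0\in\mathcal{I}_\lambda$ agree with $\theta\beta_X$ on $Z$, and put $\phi=\theta\beta_X-\phi_0$. The value $\omega(\phi_0\hv_k)$ is known, so $\omega(\phi\hv_k)$ is the wanted symbol plus a known term.

It remains to see that $\phi\hv_k\in\Psi_a$. The entries of $\hv_k\Gm^{-1}$ are polynomials in $\zeta$, so those of $\phi\hv_k\Gm^{-1}$ vanish on $Z$. If $\lambda=a$, the only nonzero entry is $\phi$, and it is among the first $\ell_a$. Otherwise $\phi$ involves only sets of size at most $t-1$. For $\lambda=1$ it is multiplied by elements of $\mathcal{R}_1$. For $\lambda=b$ it is multiplied by elements of $\beta_b\mathcal{R}_1$ in the first $\ell_a$ positions, and of $\mathcal{R}_1$ in the others. In each case $\phi\hv_k\in\Psi_a$.

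\paragraph*{Dimension count}
Let $d=\dim E$ and $e=\dim(E\cap\mathcal{H}_a)$, and use coordinates in the basis $\Gm$. A subspace of dimension $j$ projects injectively onto some $j$ coordinates. So its vectors with all coordinates in a $\GG$-space $\Phi$ form a $\GG$-space of dimension at most $j\dim\Phi$. Now project $\Psi_a\cap E$ onto the last $N_0-\ell_a$ coordinates. The kernel lies in $E\cap\mathcal{H}_a$, and the image lies in an $\FF_a$-space of dimension $d-e$. Therefore
\[
\dim_\GG(\Psi_a\cap E)\le e\dim\Phi_t+(d-e)\dim\Phi_{t-1}.
\]
Since $e\le d$ and $D'/D\to1$, equation~\eqref{eq:dims} gives~\eqref{eq:block} for all $E$ once $m$ is large. \qed

\subsection{Calculation of Delay}
We verify~\eqref{eq:balance} for these blocks. Let $E\subseteq\FF^{N_0}$ have dimension $d$. Put $E_a=E\cap\FF_a^{N_0}$ and $d_a=\dim_{\FF_a}E_a$. Linear independence is preserved by field extension, so $d=d_2\ge\dots\ge d_{\Lambda+1}$, and the $\FF_a$-span of $E_{a+1}$ has codimension $d_a-d_{a+1}$ in $E_a$.

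The entries of $\Hm_a$ are algebraically independent over $\FF_{a+1}$. This span therefore meets $\mathcal{H}_a$ in dimension $(d_{a+1}+\ell_a-N_0)^+$. That number is at most $\ell_ad_{a+1}/N_0$, because $(N_0-\ell_a)(N_0-d_{a+1})\ge0$. Hence
\[
\dim(E_a\cap\mathcal{H}_a)\le d_a-d_{a+1}+\frac{\ell_a d}{N_0}.
\]
Since $\Psi_a\cap E=\Psi_a\cap E_a$, Lemma~\ref{lem:block} yields
\[
\sum_{a=2}^\Lambda\frac{\dim_\GG(\Psi_a\cap E)}{D_a}
\le\sum_{a=2}^\Lambda\big(w_{a-1}d_a-w_ad_{a+1}\big)+\frac d{N_0}\sum_{a=2}^\Lambda\ell_aw_a+\Lambda\epsilon d
=(\nu_0+\Lambda\epsilon)\,d .
\]
In the last step, the first sum telescopes to $w_1d=\ell_1w_1d/N_0$, as $w_\Lambda=0$. Lemma~\ref{lem:real} now gives the rate claimed after~\eqref{eq:nu}.

A message is a fraction $1/\big(N_0\binom\Lambda t\big)$ of a file, and the values of $\ell_\lambda$ in the different rounds add up to $N_0\LL_\lambda$. Summing~\eqref{eq:nu} over the rounds, we obtain
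\[
T^*(\Lc,N_0)\le\frac{1}{N_0\binom\Lambda t}\sum_{\lambda=1}^\Lambda\LL_\lambda w_\lambda=\frac{T_1(\Lc)}{N_0}.
\]
Only countably many choices of association, round and parameters are needed, so the exceptional channels form a null set. This proves the upper bound of Theorem~\ref{thm:bounds}. \qed

\subsection{Scheme Example: $N_0=2$, $\Lc=(2,1,1)$ and $\gamma=1/3$}
Let users $1$ and $2$ share cache $1$, and let users $3$ and $4$ use caches $2$ and $3$ respectively. The two rounds are identical, so we merge them and send whole subfiles. Since $t=1$, there are no idle sets.

The block of type $2$ carries the messages $s_1,s_2,s_3$ of group $\{1,2\}$ and $s_3',s_4'$ of group $\{2,3\}$, where subscripts name users. Write $\hv_4=\beta_3A\hv_3+B\hv_2$. The block prescribes
\[
v_\emptyset=s_2,\qquad u_\emptyset=\hv_3\begin{bmatrix}s_1\\ s_2\end{bmatrix}+s_3,\qquad u_{\{3\}}=s_3'+A^{-1}(s_4'-Bs_2)
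\]
along $\hv_2$, $\hv_3$ and $\beta_3\hv_3$. Users $1$ and $2$ obtain $s_1$ and $s_2$ after removing $s_3$. User $3$ reads both $u_\emptyset$ and $u_{\{3\}}$, and removes $s_1,s_2,s_4'$. User $4$ reads $Au_{\{3\}}+Bv_\emptyset=s_4'+As_3'$ and removes $s_3'$.

As $m$ grows, $\dim\Psi_2/D_2\to3$. The block of type $3$ carries the group $\{1,3\}$, and $\dim\Psi_3/D_3\to2$. The two antennas share this total of $5$, so $\nu_0=5/2$ and the delay is $5/6$. Filling the profile up to $(2,2,2)$ and applying~\cite{PUE} gives delay $1$.

\section{Information Theoretic Converse}\label{sec:converse}
The bound of~\cite{PUE} counts an acyclic set of subfiles. We show that, for the first $N_0$ users, all missing subfiles can be counted, even though they may form cycles.

Fix a scheme, distinct demands and a permutation $\sigma$ of $[\Lambda]$. Attach user $k$ to cache $\sigma(r(k))$, so that the profile is $\Lc$. Let $Z_k$ be the content of this cache, and let $Y_k$ be the sequence that user $k$ receives. Let $U_k$ consist of the bits of $W^{d_k}$ outside $Z_k$. Let $V_k$ consist of the bits of $W^{d_k}$ stored in none of the caches $\sigma(1),\dots,\sigma(r(k))$. We may assume that the encoder is deterministic and that all $N_0\times N_0$ submatrices of $\Hm$ are invertible. The constants in $O(n)$ below do not depend on $P$.

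\begin{lemma}\label{lem:conv}
If $K\ge N_0$, then
\[
\sum_{k\le N_0}|U_k|+\sum_{k>N_0}|V_k|\le N_0\,n\log(1+P)+O(n)+o(F).
\]
\end{lemma}
\begin{proof}
Let $V=(V_k)_{k>N_0}$, and let $\bar V$ be the rest of the library. For $k\le N_0$, both $Z_k$ and $U_k$ are contained in $\bar V$. Fano's inequality and the chain rule give
\begin{align}
|U_k|+I(V;Y_k\mid\bar V)&\le I(U_k;Y_k\mid Z_k)+I(V;Y_k\mid\bar V)+o(F)\notag\\
&\le I(V,\bar V;Y_k\mid Z_k)+o(F)\le n\log(1+P)+O(n)+o(F).\label{eq:c1}
\end{align}
For $k>N_0$, the cache $Z_k$ contains no bit of $V_j$ with $j\ge k$. Given $\bar V$ and all outputs, we can therefore run the decoders of users $N_0+1,\dots,K$ in this order. Thus
\begin{equation}\label{eq:c2}
\sum_{k>N_0}|V_k|\le I(V;Y_1,\dots,Y_K\mid\bar V)+o(F).
\end{equation}
Every $\hv_k$ is a linear combination of $\hv_1,\dots,\hv_{N_0}$. Subtracting the same combination of outputs from $Y_k$ leaves only noise, so $h(Y_k\mid Y_1,\dots,Y_{N_0})\le O(n)$ for $k>N_0$. Consequently
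\begin{equation}\label{eq:c3}
I(V;Y_1,\dots,Y_K\mid\bar V)=h(Y_1,\dots,Y_K\mid\bar V)-Kn\log(\pi e)\le\sum_{k\le N_0}I(V;Y_k\mid\bar V)+O(n).
\end{equation}
Sum~\eqref{eq:c1} over $k\le N_0$, and apply~\eqref{eq:c2} and~\eqref{eq:c3}.
\end{proof}

\paragraph*{Averaging over associations and demands}
Let $x_j$ be the fraction of library bits stored in exactly $j$ caches, so that $\sum_jx_j=1$ and $\sum_jjx_j\le\Lambda\gamma$. Choose $\sigma$ and the distinct demands independently and uniformly. The placement depends on neither. By~\eqref{eq:f}, convexity and monotonicity,
\[
\mathbb{E}|V_k|=F\sum_jx_jf_{r(k)}(j/\Lambda)\ge Ff_{r(k)}(\gamma),\qquad\mathbb{E}|U_k|\ge F(1-\gamma).
\]
Average the inequality of Lemma~\ref{lem:conv}, divide by $N_0F$, and let $F\to\infty$ and then $P\to\infty$. This gives the lower bound in~\eqref{eq:bounds} for $K\ge N_0$. For $K<N_0$ that bound is $1-\gamma$, and it follows in the same way from $|U_1|\le n\log(1+P)+O(n)+o(F)$. \qed

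\subsection{Example for $N_0=2$, $\Lc=(1,1,1,1)$ and $\gamma=1/4$}
Here $(f_1,f_2,f_3,f_4)=(\frac34,\frac12,\frac14,0)$. The converse of~\cite{PUE} gives $3/4$, and~\eqref{eq:bounds} gives $7/8$. More generally, for $\Lc=(1,\dots,1)$ and $t=K-N_0-1\ge0$, our bound is $1-\gamma+1/\big(N_0\binom Kt\big)$. This coincides with the delay achieved in~\cite{XTL} on fading channels.

\section{Conclusions}\label{sec:concl}
Under uncoded placement, $N_0$ antennas divide the optimal shared-cache delay by $N_0$ exactly when some cache serves at least $N_0$ users. The scheme used this cache to complete the channel of every other cache to a basis, and the converse showed that the hypothesis cannot be weakened.

We have not determined the exact delay for all profiles with $\LL_1<N_0$. There our bounds differ by at most $(1-\LL_1/N_0)(1-\gamma)^2$. The upper bound is not always tight, as zero-forcing shows at $\gamma=0$. We do not know whether the lower bound in~\eqref{eq:bounds} is attained for every profile and every $N_0$.

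\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:real}}\label{app:real}
\paragraph*{Clearing denominators}
Let the rows of the matrix $\psim_a$ be a $\GG$-basis of $\Psi_a$, and let $\sv$ be the column of all symbols of this block. After scaling the basis, the values of $\omega_a$ on these rows form the column $\boldsymbol{\Omega}_a\sv$, with $\boldsymbol{\Omega}_a$ a matrix over $\Zi$. Multiply all the functions $\phi$ of Definition~\ref{def:block} by a suitable common positive integer $\rho$. Then for each symbol $s$ wanted by a user $k$ there is a row $\mathbf{b}$ over $\Zi$ with
\begin{equation}\label{eq:int}
\phi\hv_k=\mathbf{b}\psim_a,\qquad\mathbf{b}\boldsymbol{\Omega}_a\sv=\rho s+\kappa ,
\end{equation}
where $\kappa$ is a $\Zi$-linear combination of symbols stored in the cache of user $k$.

\paragraph*{Superposition}
Let $J$ be a common multiple of the $D_a$. Take $J/D_a$ copies of block $a$, each with its own symbols, so that every message has $J$ symbols in total. Index all copies by $\alpha$, and give copy $\alpha$ a multiplier $g_\alpha\in\mathbb{C}$. Let $\xi$ be a complex value of the indeterminates of $\FF$ at which all the above functions are defined. Stack the matrices $g_\alpha\psim_\alpha(\xi)$ into a matrix $\Mm\in\mathbb{C}^{\mu\times N_0}$.

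\begin{lemma}\label{lem:dio}
Under~\eqref{eq:balance} there is a constant $c_0$, independent of $J$, with the following property. For almost every $(\xi,g)$ and all sufficiently large integers $q$,
\[
\|\cv\Mm\|\ge\delta:=q^{-J\nu-c_0}\qquad\text{for all rows $\cv\in\Zi^\mu$ with $0<\|\cv\|\le q$.}
\]
\end{lemma}
The proof is in Section~\ref{app:dio}. By Fubini's theorem we can fix the $\beta_b$ and the $g_\alpha$ so that the conclusion holds for almost every channel. Fix such a channel.

We use Banaszczyk's transference theorem~\cite{Ban}: for a full-rank lattice in a Euclidean space of real dimension $d$, the length of a shortest nonzero vector times the covering radius of the dual lattice is at most $d$. Let $\mathbf{N}=[\,q^{-1}\mathbf{I}\ \ \delta^{-1}\Mm\,]$. In the norm $\cv\mapsto\|\cv\mathbf{N}\|$, every nonzero element of $\Zi^\mu$ has length at least $1$, by Lemma~\ref{lem:dio}. Under the pairing $\mathrm{Re}(\cv\mathbf{z})$, the dual lattice is again $\Zi^\mu$, and the dual unit ball is the image under $\mathbf{N}$ of the standard unit ball. So for every target $\mathbf{z}\in\mathbb{C}^\mu$ there are $\xv_0$ and $\mathbf{e}$ with
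\begin{equation}\label{eq:dense}
\Mm\xv_0\equiv\mathbf{z}+\mathbf{e}\pmod{\Zi^\mu},\qquad\|\xv_0\|\le2\mu/\delta,\qquad\|\mathbf{e}\|\le2\mu/q .
\end{equation}

\paragraph*{One channel use}
Let $p\equiv1\pmod\rho$ be a large integer, and let $q=\lceil p\log p\rceil$. The symbols now range over representatives of the $p^2$ classes of $\Zi/p\Zi$. The transmitter stacks the columns $\boldsymbol{\Omega}_\alpha\sv_\alpha/p$ into a target $\mathbf{z}$, solves~\eqref{eq:dense} and sends $q\xv_0$. By~\eqref{eq:int}, for a symbol $s$ of copy $\alpha$, user $k$ obtains
\[
\frac pq\,g_\alpha\phi(\xi)\,y_k\equiv\rho s+\kappa+O\Big(\frac{1+|\eta_k|}{\log p}\Big)\pmod{p\Zi}.
\]
It rounds to the nearest Gaussian integer, subtracts $\kappa$ and inverts $\rho$ modulo $p$. For large $p$, this recovers all its symbols, whatever was sent, unless $|\eta_k|>\sqrt{\log p}$.

\paragraph*{Rate}
The last event is independent across slots, and its probability $\varepsilon_p$ tends to $0$ as $p\to\infty$. Encode each symbol stream with an outer code of relative distance $3\varepsilon_p$. The error probability then vanishes as the blocklength grows, and by the Gilbert--Varshamov bound the code rate can be taken to tend to $1$ as $p\to\infty$. Users compute $\kappa$ by encoding the messages in their caches.

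Including the precoder $\Hm_1^{-1}$, the input has norm at most $q^{J\nu+c_0+2}$ for large $p$. Take the largest admissible $p$ for which this is at most $\sqrt P$. Each message then has rate
\[
(1-o(1))\,2J\log p=(1-o(1))\frac{J}{J\nu+c_0+2}\log P .
\]
Since $c_0$ does not depend on $J$, choosing $J$ large proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:dio}}\label{app:dio}
Let $\bar n=\max_a\dim_\GG\Psi_a$. Call a vector \emph{short} if it equals $\cv\psim_a$ for some $a$ and some row $\cv$ over $\Zi$ with $\|\cv\|\le q$. There are $O(q^{2\bar n})$ short vectors.

\paragraph*{Minors are not too small}
Matrices whose rows are at most $N_0$ short vectors have $O(q^{2\bar nN_0})$ minors in total. After multiplication by a fixed common denominator, each nonzero minor becomes a nonzero polynomial $f$ over $\Zi$, of degree at most a constant $k\ge1$. Let $B$ be a ball containing the unit polydisc. Some coefficient of $f$ has modulus at least $1$, so $\sup_B|f|\ge1$.

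The Remez inequality of Brudnyi and Ganzburg~\cite{BG} states that a real polynomial $R$ of degree at most $j$ on a ball $B\subset\mathbb{R}^d$ satisfies
\[
\sup_B|R|\le\Big(\frac{4d\,\mathrm{vol}\,B}{\mathrm{vol}\,S}\Big)^j\sup_S|R|
\]
for every measurable $S\subseteq B$ of positive volume. Applied to $|f|^2$, it shows that $\{\xi\in B:|f(\xi)|\le\varepsilon\}$ has volume $O(\varepsilon^{1/k})$, uniformly in $f$. For $\varepsilon=q^{-k(2\bar nN_0+2)}$, the union of these sets over all minors has volume $O(q^{-2})$.

Put $c_1=k(2\bar nN_0+2)+1$, which depends on neither $B$ nor $J$. By the Borel--Cantelli lemma, for almost every $\xi$ and all large $q$, every minor that is nonzero in $\FF$ has modulus at least $q^{-c_1}$ at $\xi$.

\paragraph*{Union bound}
Fix such a $\xi$, and draw the $g_\alpha$ independently and uniformly from an arbitrary fixed disc. For a nonzero $\cv=(\cv_\alpha)$ with $\|\cv\|\le q$, let $E$ be the $\FF$-span of the short vectors $\cv_\alpha\psim_\alpha$, and let $d=\dim E$. Then $1\le d\le N_0$.

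We count the rows $\cv$ with a given $d$. There are $O(q^{2\bar nd})$ possible spaces $E$. Given $E$, the row $\cv_\alpha$ lies in a $\GG$-space of dimension $\dim_\GG(\Psi_\alpha\cap E)$, so it is determined by that many of its coordinates. By~\eqref{eq:balance}, these dimensions add up to at most $J\nu d$. Hence there are $O(q^{2d(\bar n+J\nu)})$ such rows.

For each of them, $\cv\Mm=\sum_\alpha g_\alpha\cv_\alpha\psim_\alpha(\xi)$. Choose $d$ of the vectors $\cv_\alpha\psim_\alpha$ and $d$ coordinates with a nonzero minor, and condition on the other multipliers. These $d$ coordinates of $\cv\Mm$ are an affine function of the remaining $d$ multipliers, whose complex determinant has modulus at least $q^{-c_1}$. Therefore
\[
\Pr\{\|\cv\Mm\|<\delta\}=O(\delta^{2d}q^{2c_1}).
\]
Take $c_0=\bar n+c_1+1$. The probability that some $\cv$ violates the claim is then
\[
\sum_{d=1}^{N_0}O\big(q^{-2d(c_1+1)+2c_1}\big)=O(q^{-2}),
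\]
where only the implied constants depend on $J$. The Borel--Cantelli lemma completes the proof. \qed

\subsection{Transition to Fading Channels}\label{app:fading}
Suppose that $\Hm$ is drawn independently in each slot from a fixed density, and that all nodes learn its current value. Assume that $\mathbb{E}\|\Hm\|^2<\infty$, and that $\mathbb{E}\log|\det\Hm'|>-\infty$ for every $N_0\times N_0$ submatrix $\Hm'$. Rayleigh fading is an example. Both theorems remain true in this model.

\paragraph*{Converse}
Condition all quantities in Lemma~\ref{lem:conv} on the channel sequence. The constants in the $O(n)$ terms become $\mathbb{E}\log(1+\|\hv_k\|^2)$ and $\mathbb{E}\log(1+\|\hv_k\Hm'^{-1}\|^2)$, where $\Hm'$ consists of the first $N_0$ rows. These are finite by assumption.

\paragraph*{Scheme}
The precoder of Section~\ref{app:real} acts on one slot at a time. Its parameters, and the channels of any fictitious users, can be fixed once for almost all $\Hm$, and $c_0$ does not depend on $\Hm$. For almost every $\Hm$, the power bound and the decoding guarantee hold for all large $p$. The probability of a slot in which they fail therefore tends to $0$ as $p\to\infty$. The transmitter stays silent in such slots, and we add their probability to $\varepsilon_p$.

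\begin{thebibliography}{99}
\bibitem{MN} M. A. Maddah-Ali and U. Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{WTP} K. Wan, D. Tuninetti, and P. Piantanida, ``On the optimality of uncoded cache placement,'' in \emph{Proc. IEEE ITW}, 2016.
\bibitem{YMA} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, 2018.
\bibitem{SMK} S. P. Shariatpanahi, S. A. Motahari, and B. H. Khalaj, ``Multi-server coded caching,'' \emph{IEEE Trans. Inf. Theory}, 2016.
\bibitem{LBE} E. Lampiris, A. Bazco-Nogueras, and P. Elia, ``Resolving the feedback bottleneck of multi-antenna coded caching,'' arXiv:1811.03935.
\bibitem{HND} J. Hachem, U. Niesen, and S. Diggavi, ``Degrees of freedom of cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, 2018, arXiv:1606.03175.
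\bibitem{XTL} F. Xu, M. Tao, and K. Liu, ``Fundamental tradeoff between storage and latency in cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, 2017, arXiv:1605.00203.
\bibitem{PUE} E. Parrinello, A. \"Unsal, and P. Elia, ``Fundamental limits of caching in heterogeneous networks with uncoded prefetching,'' arXiv:1811.06247. Journal version: ``Fundamental limits of coded caching with multiple antennas, shared caches and uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem{LE} E. Lampiris and P. Elia, ``Adding transmitters dramatically boosts coded-caching gains for finite file sizes,'' \emph{IEEE J. Sel. Areas Commun.}, 2018.
\bibitem{PEL} E. Parrinello, P. Elia, and E. Lampiris, ``Extending the optimality range of multi-antenna coded caching with shared caches,'' in \emph{Proc. IEEE ISIT}, 2020.
\bibitem{AST} M. Abolpour, M. Salehi, and A. T\"olli, ``Cache-aided communications in MISO networks with dynamic user behavior,'' arXiv:2310.13298.
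\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, 2008.
\bibitem{MGMK} A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{AEV} V. S. Annapureddy, A. El Gamal, and V. V. Veeravalli, ``Degrees of freedom of interference channels with CoMP transmission and reception,'' \emph{IEEE Trans. Inf. Theory}, 2012.
\bibitem{SHT} C. Suh, M. Ho, and D. Tse, ``Downlink interference alignment,'' \emph{IEEE Trans. Commun.}, 2011.
\bibitem{HPS} B. M. Hochwald, C. B. Peel, and A. L. Swindlehurst, ``A vector-perturbation technique for near-capacity multiantenna multiuser communication, Part II: Perturbation,'' \emph{IEEE Trans. Commun.}, 2005.
\bibitem{HC} S.-N. Hong and G. Caire, ``Compute-and-forward strategies for cooperative distributed antenna systems,'' \emph{IEEE Trans. Inf. Theory}, 2013.
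\bibitem{ABRS} M. Aka, E. Breuillard, L. Rosenzweig, and N. de Saxc\'e, ``Diophantine approximation on matrices and Lie groups,'' \emph{Geom. Funct. Anal.}, 2018.
\bibitem{Ban} W. Banaszczyk, ``New bounds in some transference theorems in the geometry of numbers,'' \emph{Math. Ann.}, 1993.
\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, ``On an extremal problem for polynomials in $n$ variables,'' \emph{Math. USSR-Izv.}, 1973.
\end{thebibliography}
\end{document}
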